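\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\iso}{\cong}
\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\blank}{\diamond}

\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\hfill$\Box$\end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{One Object, One Equation, No Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fiore and Leinster showed that if an object $T$ of a category satisfies a suitable equation $T\iso p(T)$, then calculations that treat $T$ as a complex number can be made rigorous. We show that for general equations no algorithm can tell which such calculations are valid, already for one fixed equation $1+T\iso p(T)$. In particular, a commutative semiring with one generator and one relation can have an undecidable word problem. Any polynomial with at least two terms can replace $1+T$. For equations $T^m\iso p(T)$, by contrast, we give an exact and decidable criterion.
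\end{abstract}

\paragraph*{}

Here are two calculations with an object $T$ of a category that has sums and products of some kind. Suppose first that $T\iso 1+T^2$, as for the set of binary trees. The complex solutions of this equation satisfy $t^7=t$, and an isomorphism $T^7\iso T$ really can be assembled from copies of the given one (Lawvere~\cite{Lawvere}, Blass~\cite{Blass}). Suppose next that
\[
1+T\iso T^2+T^3.
\]
The complex solutions satisfy $1+t^4=2t^2$, as indeed do the solutions in any ring. This time nothing can be assembled, because the given isomorphism cannot be applied to any part of $1+T^4$. Yet one spare summand removes the obstacle:
\[
1+T^4+T^3\ \iso\ 1+T+T^2\ \iso\ 2T^2+T^3.
\]

One would like a test that separates the sound calculations from the unsound ones. We prove that there is none.
\begin{quote}\itshape
There is a polynomial $p$ over $\nat$ for which no algorithm decides, given polynomials $q_1$ and $q_2$ over $\nat$, whether
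\[
1+T\iso p(T)\ \Rightarrow\ q_1(T)\iso q_2(T)
\]
for all objects $T$ of all rig categories. This remains so if we are promised that the implication holds for complex numbers, or even in all rings.
\end{quote}
In algebraic terms, the rig (semiring) $\nat[x]/(1+x=p(x))$ has an undecidable word problem. The left-hand side $1+x$ can be replaced by any polynomial with at least two non-zero terms (Theorem~\ref{thm:main}). It cannot be replaced by a power of $x$ (Theorem~\ref{thm:monomial}).

The question goes back to Blass, who solved the word problem for $x=1+x^2$ and raised the possibility of a general theorem justifying such calculations~\cite[Section~2]{Blass}. Fiore and Leinster~\cite{FL} formulated the problem for an arbitrary equation in one variable. They solved it for $x=p(x)$ when $p$ has non-zero constant term and degree at least two: for non-constant $q_1$ and $q_2$, whatever holds in rings holds in rigs. Fiore~\cite{Fiore} extended decidability to all $p$ with non-zero constant term, and Gates~\cite{Gates} identified the rigs concerned as Burnside rigs of free distributive categories. Rewriting methods for particular equations appear in~\cite{GINT}, and a Gr\"obner--Shirshov theory for rigs in~\cite{BCM}. All of these decidability results have $x$ alone on one side of the equation. On the negative side, Narendran~\cite{Narendran} showed that solvability of linear systems over $\nat[x]$ is undecidable, but that is a different problem from the word problem. We know of no earlier commutative rig with one generator, or with one relation, whose word problem is undecidable. For commutative rings and commutative monoids, every finite presentation has a decidable word problem (see~\cite{MM} for the latter).

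The proof runs as follows. An honest proof is a sequence of moves in a game with a single rule (Section~\ref{sec:moves}). We turn the word problem of a monoid into a problem about flipping switches (Section~\ref{sec:switch}), and enforce the constraints on the switches by a circuit (Section~\ref{sec:circuit}). The main step is to pack the whole circuit into one equation (Section~\ref{sec:equation}). Since there is only one rule, every component is then forced to emit the output of every other component as well as its own. We arrange that this unwanted output can never start a move. A substitution removes the auxiliary variables (Section~\ref{sec:onevar}). Section~\ref{sec:monomial} treats the decidable case, and Section~\ref{sec:main} draws the conclusions.

Several ingredients have precedents. Simulating computation by reversible local changes subject to constraints is an idea of Hearn and Demaine~\cite{HD}, and Wrochna~\cite{Wrochna} applied it to Thue systems on a line. Merging many translation-invariant conditions into one by means of extra coordinates is familiar from tiling problems, as in Greenfeld and Tao~\cite{GT}. The exchange argument in Section~\ref{sec:monomial} is standard in chip-firing~\cite{BLS}. The only undecidability result we use is that of Post~\cite{Post} and Markov: the halting problem reduces to the word problem of some finitely presented monoid.

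\section{Moves}
\label{sec:moves}

We write $g[k]$ for the coefficient of $x^k$ in $g$, and $\supp g$ for the set of $k$ with $g[k]\neq0$. Inequalities between polynomials, or Laurent polynomials, are meant coefficientwise.

\begin{defn}
Fix $f,p\in\nat[x]$, and let $q\in\nat[x]$ and $k\in\nat$. If $x^kf\leq q$, the \demph{forward move} at $k$ replaces $q$ by $q+x^k(p-f)$. If $x^kp\leq q$, the \demph{backward move} at $k$ replaces $q$ by $q-x^k(p-f)$. We write $q_1\sim q_2$ if a finite sequence of moves leads from $q_1$ to $q_2$.
\end{defn}

By~\cite[Section~2]{FL}, the following are equivalent:
\begin{enumerate}
\item $q_1\sim q_2$;
\item $q_1$ and $q_2$ are equal in the rig $\nat[x]/(f=p)$;
\item $f(a)=p(a)$ implies $q_1(a)=q_2(a)$ for all elements $a$ of all rigs;
\item $f(T)\iso p(T)$ implies $q_1(T)\iso q_2(T)$ for all objects $T$ of all rig categories.
\end{enumerate}
Deciding these conditions is the \demph{word problem} for $f=p$. We say that $q_1$ and $q_2$ are \demph{equal ring-theoretically} if $p-f$ divides $q_1-q_2$ in $\integers[x]$. They then agree at every solution of $f=p$ in every ring.

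\begin{lemma}\label{lemma:move}
Suppose that $f$ and $p$ have disjoint supports. If $q$ and $q'=q+x^k(p-f)$ both lie in $\nat[x]$, where $k\in\nat$, then they differ by a move.
\end{lemma}
\begin{proof}
On the support of $x^kf$, the inequality $q'\geq0$ says that $q\geq x^kf$.
\end{proof}

\section{Switching systems}
\label{sec:switch}

Picture a row of cells indexed by $\integers$, each holding the same finite set of switches. A switch may be on only if certain conditions on its neighbours are met.

\begin{defn}
A \demph{switching system} consists of a finite set $V$, integers $D,c\geq1$, and for each $v\in V$ a list of $c$ clauses. A \demph{literal} is a triple $(w,k,\pm)$ with $w\in V$ and $|k|<D$. A \demph{clause} of $v$ is a set of literals in which no pair $(w,k)$ occurs twice and $(v,0)$ does not occur.

Let $W\subseteq V\times\integers$ be finite. The literal $(w,k,+)$ is \demph{true at $n$} if $(w,n+k)\in W$, and $(w,k,-)$ is true at $n$ if $(w,n+k)\notin W$. The set $W$ is \demph{legal} if, for every $(v,n)\in W$, every clause of $v$ contains a literal true at $n$. Two legal sets are \demph{adjacent} if they differ by one element.
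\end{defn}

\begin{propn}\label{propn:switch}
For every finitely presented monoid $\Gamma$ there are a switching system and a computable map $u\mapsto W_u$, from words to legal subsets of $V\times[D,\infty)$, with the following properties.
\begin{enumerate}
\item If $u=u'$ in $\Gamma$, then $W_u$ and $W_{u'}$ are joined by a path of legal subsets of $V\times[D,\infty)$.
\item If $W_u$ and $W_{u'}$ are joined by any path of legal sets, then $u=u'$ in $\Gamma$.
\end{enumerate}
\end{propn}
\begin{proof}
We may assume that the alphabet $A$ is non-empty. Adjoin a blank symbol $\blank$. The \emph{rules} are $a\blank\leftrightarrow\blank a$ for $a\in A$, together with the non-trivial defining relations, padded with blanks so that their two sides have equal length. Let $D\geq2$ be the greatest length $|\rho|$ of a rule $\rho$.

A \emph{tape} is a function $\integers\to A\cup\{\blank\}$ that is blank almost everywhere. Deleting the blanks gives an element of $\Gamma$, which is unchanged by applying rules. Conversely, if $u=u'$ in $\Gamma$, then the tapes on which $u$ and $u'$ are written from cell $D$ onwards are connected by rules applied within $[D,\infty)$: before using a relation, bring in from the right any blanks that it needs.

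Let $V$ consist of two \emph{bits} $a',a''$ for each $a\in A$ and two \emph{flags} $\rho',\rho''$ for each rule $\rho$. The \emph{code} of $a$ is $\{a',a''\}$, and the code of $\blank$ is $\emptyset$. A flag $(\rho',n)$ or $(\rho'',n)$ in $W$ \emph{locks} the interval $[n,n+|\rho|)$. Call a finite set $W\subseteq V\times\integers$ \emph{good} if:
\begin{itemize}
\item[(G1)] two distinct flags in $W$ lock disjoint intervals, unless they are $(\rho',n)$ and $(\rho'',n)$ for the same $\rho$ and $n$;
\item[(G2)] in each unlocked cell, the bits in $W$ form a code;
\item[(G3)] if $W$ contains $(\rho',n)$ but not $(\rho'',n)$, then the bits in the locked interval encode the left side of $\rho$; if it contains $(\rho'',n)$ but not $(\rho',n)$, they encode the right side.
\end{itemize}
Let $W_u$ be the set, without flags, that encodes $u$ from cell $D$ onwards.

A good set determines a tape: read the codes in the unlocked cells, and read the left side of $\rho$ on each interval locked by a flag of $\rho$. Suppose that two good sets differ by one element. If it is a bit, then it lies in a locked cell, since all codes have even size, and the tapes agree. If it is a flag whose partner is present, the tapes again agree. If it is a flag whose partner is absent, then by (G1) and (G3) the tapes agree or differ by one application of the rule. Conversely, a rule can be applied from left to right through good sets: add $\rho'$, add $\rho''$, change the bits one at a time, remove $\rho'$, and remove $\rho''$. This proves both assertions with `good' in place of `legal'.

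It remains to choose clauses making the two notions coincide. Any failure of (G1)--(G3) is witnessed by the contents of $D$ consecutive cells, not all empty. Call $\Pi\subseteq V\times(-D,D)$ \emph{forbidden for $v$} if $(v,0)\in\Pi$ and some $D$ consecutive cells in $(-D,D)$ witness a failure in $\Pi$. Then $W$ is good if and only if there is no $(v,n)\in W$ for which the part of $W$ in the cells $(n-D,n+D)$, translated by $-n$, is forbidden for $v$.

For each $\Pi$ forbidden for $v$, give $v$ the clause that contains, for each $(w,k)\neq(v,0)$, the literal $(w,k,-)$ if $(w,k)\in\Pi$ and the literal $(w,k,+)$ otherwise. This clause says exactly that the pattern $\Pi$ does not occur. Each $v$ receives at least one clause, since the full set $V\times(-D,D)$ violates (G1). Repeating clauses makes all the lists equally long.
\end{proof}

\section{Circuits}
\label{sec:circuit}

Fix a switching system. In this section we replace its constraints by simple inequalities, of the kind that an equation can impose. There are finitely many \demph{types} of component:
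\begin{itemize}
\item four \demph{power} types $\kappa,\kappa',\varphi,\varphi'$;
\item for each $v\in V$, a \demph{switch} type $v$ and four \demph{feeder} types $v_1,\dots,v_4$;
\item for each $v\in V$ and $1\leq i\leq c$, a \demph{clause} type, standing for the $i$th clause of $v$;
\item for each clause type and each literal in it, a \demph{reader} type, called positive or negative according to the sign of the literal.
\end{itemize}
Types other than switch types are \demph{plain}. Each power type has two \demph{suppliers}. These are $\kappa$ and $\varphi$, except that the suppliers of $\kappa$ are $\kappa'$ and $\varphi$, and those of $\varphi$ are $\kappa$ and $\varphi'$.

A \demph{node} is a pair $(j,n)$ consisting of a type $j$ and a cell $n\in\integers$. A plain node carries one variable $r$, and is \demph{on} if $r=1$. A switch node carries five variables $a_{-1},a_0,a_1,b_0,b_1$. An \demph{assignment} gives integer values to all the variables, only finitely many of them non-zero.

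\begin{defn}
A \demph{state} is an assignment in which every plain node has value $0$ or $1$ and the following hold.
\begin{itemize}
\item[\upshape(S1)] A power node in cell $n$ is on only if $n=0$ or both its suppliers are on in cell $n-1$.
\item[\upshape(S2)] A feeder in cell $n$ is on only if $(\kappa,n)$ and $(\varphi,n)$ are on.
\item[\upshape(S3)] At each switch node $(v,n)$ we have $a_{-1},a_1,b_0,b_1\geq0$ and
\[
a_{-1}\leq\min(r_1,r_2),\quad a_1+b_1\leq\min(r_3,r_4),\quad b_0\leq-a_0\leq\min(a_{-1},a_1),
\]
where $r_i$ is the value at $(v_i,n)$.
\item[\upshape(S4)] A reader of $(w,k,\pm)$ in cell $n$ is on only if $(\varphi,n)$ is on and, at the node $(w,n+k)$, we have $b_0=1$ (for a positive reader) or $b_1=1$ (for a negative reader).
\item[\upshape(S5)] A clause node in cell $n$ is on only if $(\varphi,n)$ is on and one of the readers of that clause is on in cell $n$.
\item[\upshape(S6)] We have $a_0=-1$ at $(v,n)$ only if all $c$ clause nodes of $v$ are on in cell $n$.
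\end{itemize}
Two states are \demph{adjacent} if they differ by $1$ in a single variable. For a state $R$, let $W(R)$ be the set of switch nodes at which $a_0=-1$.
\end{defn}

In a state, all values lie in $\{-1,0,1\}$. All values in negative cells are zero: for power nodes this follows from (S1) and finiteness, and for the other nodes it then follows from (S2)--(S5). By (S3), the value $b_0=1$ certifies that a switch node is in $W(R)$, and $b_1=1$ certifies that it is not.

\begin{propn}\label{propn:circuit}
\begin{enumerate}
\item For every state $R$, the set $W(R)$ is legal. Adjacent states give equal or adjacent sets.
\item From a legal $W\subseteq V\times[D,\infty)$ one can compute a state $R$ with $W(R)=W$. Any two such states are joined by a path of states.
\item Adjacent legal subsets of $V\times[D,\infty)$ come from adjacent states.
\end{enumerate}
\end{propn}
\begin{proof}
Part~1 follows from (S4)--(S6) and the remark about certificates.

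For part~2, take $L\geq0$ with $W\subseteq V\times[D,L-D]$, and define $R(W,L)$ as follows. All values outside the cells $0,\dots,L$ are zero. In those cells, all power nodes and feeders are on, and
\[
(a_{-1},a_0,a_1,b_0,b_1)=
\begin{cases}
(1,-1,1,1,0)&\text{at switch nodes in }W,\\
(1,0,0,0,1)&\text{at other switch nodes.}
\end{cases}
\]
Readers, and then clause nodes, are on whenever (S4) and (S5) allow. Since $W$ is legal, (S6) holds, so this is a state.

Let $R$ be any state with $W(R)=W$, and take $L$ so large that $R$ also vanishes beyond cell $L$. We can pass from $R$ to $R(W,L)$ one variable at a time, working in the cells $0,\dots,L$. Turn on the power nodes from left to right, and then the feeders. Raise every $a_{-1}$ to $1$. At nodes in $W$, raise $b_0$ to $1$. At the other switch nodes, lower $a_1$ to $0$ and then raise $b_1$ to $1$. Finally turn on all permitted readers and clause nodes. No certificate is ever withdrawn, so every intermediate assignment is a state.

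For part~3, let $W'=W\cup\{z\}$ with $z\notin W$. Every clause of every member of $W'$ contains a literal that does not refer to $z$ and is true for both $W$ and $W'$. For $z$ itself, this is because its clauses do not refer to it. For a member of $W$, at most one literal of the clause refers to $z$. That literal is false for one of the two legal sets $W$ and $W'$, so some other literal is true.

Now take $L$ large, and modify $R(W,L)$ by giving $z$ the values $(1,0,1,0,0)$ and again turning on exactly the permitted readers and clause nodes. All clause nodes of members of $W'$ are on. So this assignment is a state, and it remains one when $a_0$ is lowered to $-1$ at $z$.
\end{proof}

\section{One equation}
\label{sec:equation}

From here until the end of Section~\ref{sec:onevar}, $f\in\nat[x]$ is a fixed polynomial with at least two non-zero terms. We shall construct an equation $f=P$, with $P$ a Laurent polynomial in several variables, whose moves are the changes of state of the circuit.

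\subsection*{Inert polynomials}

Call $g\in\nat[x^{\pm1}]$ \demph{inert} if $\supp g$ contains no translate of $\supp f$. Zero and monomials are inert, and so is any multiple of an inert polynomial by a monomial with coefficient in $\nat$.

Choose distinct $e,e'\in\supp f$ with $|e-e'|$ as small as possible, named so that $f[e']\leq f[e]$. Put $\delta=e-e'$ and $U=\supp f\cup\supp(x^\delta f)$. The exponent $e$ lies in both supports. Define
\[
K=f[e]\,x^e,\qquad F=f-K,\qquad B=F+\bigl(x^\delta f-f[e']\,x^e\bigr).
\]
For $f=1+x$ we may take $\delta=1$, $K=x$, $F=1$ and $B=1+x^2$, and the reader may like to keep this case in mind.

\begin{lemma}\label{lemma:inert}
If $k+\supp f\subseteq U$, then $k=0$ or $k=\delta$. The polynomials $K$, $F$ and $B$ are inert.
\end{lemma}
\begin{proof}
Suppose that $\delta>0$; the other case is its mirror image. Comparing least and greatest elements gives $0\leq k\leq\delta$. If $0<k<\delta$, then $k+\min\supp f$ is too small to lie in $\supp(x^\delta f)$. So it lies in $\supp f$, contradicting the minimality of $\delta$. For the last assertion, $K$ is a monomial, while $F$ and $B$ are supported in $U\setminus\{e\}$.
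\end{proof}

\subsection*{Wires}

Introduce commuting invertible variables $s$, $y$, $T_0,\dots,T_c$, and $X_j$ for each type $j$. A \demph{site} is a Laurent monomial in these variables. Its \demph{cell} is the exponent of $s$ and its \demph{level} is the exponent of $y$. A Laurent polynomial in these variables and $x$ has at each site a \demph{content}, namely its coefficient in $\integers[x^{\pm1}]$.

The \demph{wires} are listed in the table below. Each has a source type $j$, a target $Y$, a level $\varepsilon$ and a delay $d$. A target given as a type $i$ means $Y=X_i$. Each source has an inert \demph{signal} $g_j$, which is the same on all its wires.

\begin{center}
\begin{tabular}{lllcc}
source $j$&$g_j$&target&$\varepsilon$&$d$\\\hline
$\kappa,\kappa'$&$K$&each power type it supplies&$0$&$1$\\
$\varphi,\varphi'$&$F$&each power type it supplies&$-1$&$1$\\
$\kappa$&$K$&each feeder&$0$&$0$\\
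$\varphi$&$F$&each feeder, clause, positive reader&$-1$&$0$\\
$\varphi$&$F$&each negative reader&$0$&$0$\\
$v_1$&$K$&$v$&$-2$&$0$\\
$v_2$&$F$&$v$&$-1$&$0$\\
$v_3$&$B$&$v$&$0$&$0$\\
$v_4$&$K$&$v$&$1$&$0$\\
switch $w$&$x^{-\delta}K$&each reader of a literal $(w,k,+)$&$0$&$-k$\\
switch $w$&$x^{-\delta}K$&each reader of a literal $(w,k,-)$&$-2$&$-k$\\
reader&$K$&its clause&$0$&$0$\\
$i$th clause of $v$&$1$&$X_vT_i$&$-1$&$0$
\end{tabular}
\end{center}
Three features of the table will matter:
\begin{itemize}
\item[(W1)] the target of a wire from $j$ does not involve $X_j$;
\item[(W2)] no two wires have the same source and the same target;
\item[(W3)] either a source has exactly one wire, or all its targets are plain types.
\end{itemize}
Let $\ell$ be a positive integer, to be chosen later, and put
\begin{align*}
P&=\sum_{\text{wires}}g_j\,(1+y)\,y^\varepsilon s^d\,\frac{Y}{X_j}\ +\ T_1+\dots+T_c\ +\ \ell(1+y)T_0,\\
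Q&=(X_\kappa+X_{\kappa'}+X_\varphi+X_{\varphi'})\,f.
\end{align*}

To each variable of the circuit we attach a monomial, its \demph{port}. The port of a plain node $(j,n)$ is $X_js^n$. At a switch node $(v,n)$, the port of $a_h$ is $X_vs^ny^h$ and the port of $b_h$ is $X_vs^ny^hx^\delta$. We identify an assignment $R$ with the corresponding integer combination of ports, and put
\[
\Phi(R)=Q+R\,(P-f).
\]
So the value of a variable counts forward moves minus backward moves at its port.

The factor $1+y$ is there to make one backward move possible. Most of what is consumed by the backward move $a_0=-1$ has been left behind by the forward moves $a_{-1}=a_1=1$. What is still missing corresponds to the terms $T_1,\dots,T_c$, which lack the factor $1+y$, and it must be provided by the clause nodes.

Precisely, at a switch node the content of $(1+y)R$ at level $h$ is $\alpha_h+\beta_hx^\delta$, where
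\[
\begin{array}{c|cccc}
h&-1&0&1&2\\\hline
\alpha_h&a_{-1}&a_{-1}+a_0&a_0+a_1&a_1\\
\beta_h&0&b_0&b_0+b_1&b_1
\end{array}
\]
and the content at other levels is zero.

\begin{lemma}\label{lemma:exclusive}
If the feeders have values in $\{0,1\}$ and {\upshape(S3)} holds, then each $\alpha_h+\beta_hx^\delta$ is $0$, $1$ or $x^\delta$.
\end{lemma}
\begin{proof}
If $a_0=-1$, then $\alpha=(1,0,0,1)$ and $\beta=(0,b_0,b_0,0)$. If $a_0=0$, then $\alpha=(a_{-1},a_{-1},a_1,a_1)$ and $\beta=(0,0,b_1,b_1)$, and $a_1+b_1\leq1$.
\end{proof}

\subsection*{Contents}

We now list all the non-zero contents of $\Phi(R)$, for an arbitrary assignment $R$. Sites are grouped by their factor in the variables $X$ and $T$. In (a)--(e) we work in a fixed cell $n$.

\begin{itemize}
\item[(a)] \emph{Sites $X_jT_0$.} The content is $\ell$ times that of $(1+y)R$ at $X_j$, in the same cell and at the same level.

\item[(b)] \emph{Sites $X_j$ with $j$ plain.} Let $r$ be the value at $(j,n)$, and let $r''$ be the value at the node of type $\varphi$ or $\varphi'$ wired to it.

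If $j$ is not a reader, let $r'$ be the sum of the values at the nodes that send it $K$. Put $\iota=1$ for power nodes in cell $0$, and $\iota=0$ otherwise. The contents at levels $-1,0,1$ are
\[
r''F,\qquad \iota f+r'K+r''F-rf,\qquad r'K.
\]
If $j$ is a reader, put $E_h=(\alpha_hx^{-\delta}+\beta_h)K$, evaluated at the switch node that it reads. For a positive reader the contents at levels $-1,0,1,2$ are
\[
E_{-1}+r''F,\qquad E_0+r''F-rf,\qquad E_1,\qquad E_2.
\]
For a negative reader the contents at levels $-3,\dots,1$ are
\[
E_{-1},\qquad E_0,\qquad E_1,\qquad E_2+r''F-rf,\qquad r''F.
\]

\item[(c)] \emph{Sites $X_v$ with $v$ a switch.} The contents at levels $-2$ and $2$ are $r_1K$ and $r_4K$. The others are
\begin{align*}
\text{level }{-1}:&\quad r_1K+r_2F-a_{-1}f,\\
\text{level }0:&\quad r_2F+r_3B-a_0f-b_0x^\delta f,\\
\text{level }1:&\quad r_3B+r_4K-a_1f-b_1x^\delta f.
\end{align*}

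\item[(d)] \emph{Sites $X_vT_i$ with $v$ a switch and $i\geq1$.} Let $r$ be the value at the $i$th clause node of $v$. The contents at levels $-1,0,1$ are
\[
a_{-1}+r,\qquad a_0+r+b_0x^\delta,\qquad a_1+b_1x^\delta.
\]

\item[(e)] \emph{Sites $X_jT_i$ with $j$ plain and $i\geq1$.} The content at level $0$ is the value at $(j,n)$.

\item[(f)] \emph{Stray sites $X_{j'}Y/X_j$.} These arise when a port of type $j'$ is multiplied by the term of a wire from a different type $j$ to $Y$. By (W1), the variable $X_j$ has exponent $-1$ here, and no other variable $X$ has negative exponent. So stray sites are distinct from the sites in (a)--(e), and a stray site determines $j$.
\end{itemize}

\begin{lemma}\label{lemma:stray}
If $R$ is a state, then the content of $\Phi(R)$ at every stray site is non-negative and inert.
\end{lemma}
\begin{proof}
Only wires from the one type $j$ contribute to the site. If every contribution comes from a plain node, the content is a non-negative integer multiple of $g_j$.

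Suppose instead that there is a contribution from a switch type $j'$ and a wire from $j$ to $Y$. We claim that no other pair of a type and a wire contributes. This is clear if $j$ has only one wire. Otherwise, by (W3), all targets of $j$ are plain types. Then the product $X_{j'}Y$ can be split into the variable of a type and a target of $j$ in only one way, and (W2) proves the claim. The content is therefore $g_j$ times a single content $\alpha_h+\beta_hx^\delta$ of $(1+y)R$. By Lemma~\ref{lemma:exclusive}, it is $0$, $g_j$ or $x^\delta g_j$.
\end{proof}

\begin{propn}\label{propn:equation}
\begin{enumerate}
\item An assignment $R$ is a state if and only if $\Phi(R)\geq0$.
\item If $R$ is a state and $\mu$ is a Laurent monomial with $\mu f\leq\Phi(R)$, then $\mu$ is a port.
\end{enumerate}
\end{propn}
\begin{proof}
Suppose that $\Phi(R)\geq0$. By (a), we have $(1+y)R\geq0$. So all plain values are non-negative, and at each switch node
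\[
a_{-1},a_1,b_0,b_1\geq0,\qquad -a_0\leq\min(a_{-1},a_1).
\]
At a plain node other than a reader, the coefficients of $x^e$ and $x^{e'}$ at level $0$ in (b) give
\begin{equation}\label{eq:gate}
r\leq\iota+\min(r',r'').
\end{equation}
By induction on $n$, starting to the left of all non-zero values, the power nodes have value $0$ for $n<0$ and at most $1$ for $n\geq0$. Then (\ref{eq:gate}) shows that feeders and clause nodes have value at most $1$, and it gives (S1) and (S2).

Next consider (c). Level $-1$ gives $a_{-1}\leq\min(r_1,r_2)$. The supports of $f$ and $x^\delta f$ are distinct and have the same size, so each contains an exponent that the other does not. Looking at these two exponents gives $a_1\leq r_3$ and $b_1\leq r_3$ from level $1$, and $b_0\leq r_3$ from level $0$. The coefficients of $x^e$ at levels $1$ and $0$ give
\[
f[e]\,a_1+f[e']\,b_1\leq f[e]\,r_4,\qquad f[e]\,a_0+f[e']\,b_0\leq0.
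\]
The first shows that $a_1$ and $b_1$ are not both $1$, and that $r_4=1$ if either is. The second shows that $a_0\leq0$, with $a_0<0$ if $b_0=1$. This proves (S3).

At a reader, recall that $x^{-\delta}K$ is a multiple of $x^{e'}$. The coefficient of $x^e$ at level $0$ gives $r\leq\beta_h$, where $h=0$ and $\beta_h=b_0$ for a positive reader, and $h=2$ and $\beta_h=b_1$ for a negative one. If $r=1$, then $\alpha_h=0$ by Lemma~\ref{lemma:exclusive}, so the coefficient of $x^{e'}$ gives $r''=1$. This proves (S4). Now (S5) follows from (\ref{eq:gate}), and (S6) from level $0$ of (d). So $R$ is a state.

Conversely, let $R$ be a state. We check each group of sites for non-negativity and for part~2 together.

The contents in (a), (d) and (e) are zero or monomials with positive coefficient. For (a) this is Lemma~\ref{lemma:exclusive}. For level $0$ of (d), note that $a_0+r\geq0$ by (S6), and that $b_0=1$ forces $a_0=-1$ and $r=1$. The stray sites are covered by Lemma~\ref{lemma:stray}.

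In (b), the content at level $0$ is non-negative by (S1), (S2), (S4) and (S5), since $K+F=f$. It is supported in $\supp f$, so the only possible $\mu$ at this site is the port. At the other levels the content is non-negative, and it is either a monomial or supported in $\supp F$. Here we use Lemma~\ref{lemma:exclusive} and the fact that $E_{-1}=a_{-1}f[e]\,x^{e'}$. So these contents are inert.

In (c), the contents are non-negative by (S3) and the inequalities
\[
K+F\geq f,\qquad B+K\geq f,\qquad B+K\geq x^\delta f,\qquad B+f\geq x^\delta f.
\]
The last is needed when $b_0=1$, in which case $a_0=-1$ and $r_3=1$. The contents at levels $\pm2$ are inert. The content at level $-1$ is supported in $\supp f$, so there $\mu$ can only be the port of $a_{-1}$. The contents at levels $h=0,1$ are supported in $U$, so by Lemma~\ref{lemma:inert} the monomial $\mu$ can only be the port of $a_h$ or $b_h$.
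\end{proof}

\section{One variable}
\label{sec:onevar}

We now substitute powers of $x$ for the auxiliary variables. The substitution must keep different sites apart and must turn $P$ into a genuine polynomial.

Give $x$ and $y$ weight $0$, give $s$ weight $1$, and give each $T_i$ weight $3D$. Give $X_j$ weight $D$, $2D$, $3D$, $4D$ or $5D$ according as $j$ is a power, feeder, switch, reader or clause type. Inspection of the table shows that every monomial of $P$ has positive weight. So does every monomial of $Q$, and every port in a cell $n\geq0$.

Enumerate the variables other than $x$ and $s$ as $Z_1,\dots,Z_t$. Given $M$, call a monomial \demph{small} if its exponents in $x,Z_1,\dots,Z_t$ all have absolute value less than $M/4$. Choose an integer $M\geq2$ so large that the following are small: the monomials of $f$, $P$ and $Q$, all ports, and all products of a port with $y$, $y^2$ or a monomial of $f$ or $P$. This is possible because there are only finitely many such monomials up to powers of $s$, and the choice does not depend on $\ell$.

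Put $N=M^{t+1}$, and define a ring homomorphism $\theta$ to $\integers[x^{\pm1}]$ by
\[
\theta(x)=x,\qquad\theta(s)=x^N,\qquad\theta(Z_i)=x^{M^i+N\wt(Z_i)}.
\]
A monomial $\mu=x^{d_0}Z_1^{d_1}\cdots Z_t^{d_t}s^n$ is sent to the power of $x$ with exponent
\[
d_0+d_1M+\dots+d_tM^t+N\wt(\mu).
\]
This has three consequences.
\begin{itemize}
\item[(T1)] The map $\theta$ is injective on small monomials. Indeed, reducing modulo $M,M^2,\dots,N$ recovers $d_0,\dots,d_t$ in turn, and then the weight determines $n$.
\item[(T2)] Small monomials at different sites have images whose exponents differ by more than $M/2$, and so by more than $\deg f$. Indeed, the sites themselves are sent to distinct powers of $x^M$.
\item[(T3)] A small monomial of positive weight has an image of exponent greater than $N/2$, and so greater than $\deg f$.
\end{itemize}

Let $\ell$ be any integer greater than the sum of all the coefficients of $Q$, of $f$, and of the part of $P$ not involving $T_0$. The values in a state lie in $\{-1,0,1\}$. So for a state $R$, every monomial not involving $T_0$ has coefficient less than $\ell$ in $\Phi(R)$. Put
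\begin{equation}\label{eq:q}
p=\theta(P),\qquad q(R)=\theta(\Phi(R))=\theta(Q)+\theta(R)\,(p-f).
\end{equation}
By (T3), $p$ lies in $\nat[x]$ and its support is disjoint from that of $f$. If $R$ is a state, then it vanishes in negative cells, so $\theta(R)\in\integers[x]$ and $q(R)\in\nat[x]$.

\begin{propn}\label{propn:onevar}
Let $R$ and $R'$ be states. Then $q(R)$ and $q(R')$ are equal ring-theoretically, and $q(R)\sim q(R')$ if and only if $R$ and $R'$ are joined by a path of states.
\end{propn}
\begin{proof}
The first assertion is immediate from (\ref{eq:q}). Adjacent states differ by a port in a non-negative cell, so by Lemma~\ref{lemma:move} their polynomials differ by a move.

For the converse, consider a move at $k$ from $q(R)$. We claim that $x^k=\theta(\mu)$ for some port $\mu$.

If the move is forward, then $x^kf\leq\theta(\Phi(R))$. By (T1) and (T2), all terms of $x^kf$ come from a single site of $\Phi(R)$. Hence $x^k=\theta(\mu)$ for a monomial $\mu$ with $\mu f\leq\Phi(R)$, and $\mu$ is a port by Proposition~\ref{propn:equation}(2).

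If the move is backward, then $x^kp\leq q(R)$, so both $x^k\theta(T_0)$ and $x^k\theta(yT_0)$ have coefficient at least $\ell$ in $q(R)$. By (T1) and the choice of $\ell$, both come from the part $\ell(1+y)T_0R$ of $\Phi(R)$. Thus $x^k=\theta(\mu)$ and $x^k\theta(y)=\theta(\mu')$ for monomials $\mu$ and $\mu'$ occurring in $(1+y)R$, and $\mu'=y\mu$ by (T1). Now, the ports of a given node with a given exponent of $x$ fill an interval $[h_0,h_1]$ of levels. The corresponding monomials of $(1+y)R$ have levels in $[h_0,h_1+1]$. Since both $\mu$ and $y\mu$ occur, the level of $\mu$ lies in $[h_0,h_1]$. So $\mu$ is a port, and the claim is proved.

The result of the move is therefore $\theta(\Phi(R\pm\mu))$. This has non-negative coefficients, so $\Phi(R\pm\mu)\geq0$ by (T1). By Proposition~\ref{propn:equation}(1), $R\pm\mu$ is a state, and it is adjacent to $R$.

It follows that a sequence of moves from $q(R)$ to $q(R')$ lifts to a path of states from $R$ to some $R''$ with $q(R'')=q(R')$. As $p\neq f$, equation~(\ref{eq:q}) gives $\theta(R'')=\theta(R')$, and then $R''=R'$ by (T1).
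\end{proof}

\section{Monomials}
\label{sec:monomial}

The construction above depends on two moves being able to compete for the same summand $x^e$ while needing different things elsewhere. When $f=x^m$ this cannot happen, and the word problem is solved by counting paths.

Fix $m\in\nat$ and any $p\in\nat[x]$ other than $x^m$. Form the directed graph with vertex set $\nat$ that has $p[j]$ edges from $k+m$ to $k+j$, for all $k,j\in\nat$. For $q\in\nat[x]$ and $k\in\nat$, put
\[
u_k(q)=\sum_i q[i]\cdot\#\{\text{paths from }i\text{ to }k+m\}\ \in\ \nat\cup\{\infty\}.
\]
Paths may be empty and may repeat edges, and $0\cdot\infty=0$.

\begin{thm}\label{thm:monomial}
For the equation $x^m=p(x)$, we have $q_1\sim q_2$ if and only if $q_2-q_1=r\,(p-x^m)$ for some $r\in\integers[x]$ satisfying
\[
-u_k(q_2)\leq r[k]\leq u_k(q_1)\qquad\text{for all }k.
\]
In particular, the word problem is decidable.
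\end{thm}
\begin{proof}
Suppose that $q'$ comes from $q$ by the forward move at $l$. Sorting the paths from $l+m$ by their first edge shows that $u_l(q)=u_l(q')+1$, and that $u_k(q)=u_k(q')$ for $k\neq l$. So if $q_1\sim q_2$ and $r$ counts forward minus backward moves, then $u_k(q_1)=u_k(q_2)+r[k]$. The inequalities follow.

For the converse, note first that if $w\in\nat[x]$ satisfies $w[k]\leq u_k(q)$ for all $k$, then some sequence of forward moves from $q$ makes at least $w[k]$ moves at each $k$. To see this, regard $q$ as a sum of monomials with coefficient $1$. Each summand produced by forward moves is then labelled by an original summand and a path starting at its exponent. Choose $w[k]$ such labels ending at $k+m$, for each $k$, and expand the summands labelled by all their initial segments, in order of length.

For $w\in\integers[x]$, write $q_w=q_1+w(p-x^m)$. Call $w\to w+x^k$ a \emph{step} if $q_w\geq0$ and $q_w[k+m]\geq1$, so that steps correspond to forward moves. Write $\vee$ for the coefficientwise maximum. We have the following exchange property:
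\begin{quote}
if steps lead from $w$ to $w'$, and $z\geq w$ satisfies $q_z\geq0$, then steps lead from $z$ to $z\vee w'$.
\end{quote}
By induction it is enough to treat $w'=w+x^k$. If $z[k]>w[k]$ there is nothing to do. If $z[k]=w[k]$, then $q_z[k+m]\geq q_w[k+m]\geq1$, so $z\to z+x^k$ is a step.

Now suppose that $r$ satisfies the inequalities. By the observation above, applied to $q_1$ and to $q_2$, steps lead from $0$ to some $w_1\geq r\vee0$, and from $r$ to some $w_2\geq r\vee0$. By the exchange property, steps lead from both $w_1$ and $w_2$ to $w_1\vee w_2$. Hence $q_1\sim q_2$.

Finally, label the edges leaving each vertex by the summands of $p$. The paths between two given vertices then form a language accepted by a one-counter automaton, which is context-free. One can decide whether such a language is finite, and list it if so~\cite{HU}. So $u_k(q)$ is computable. The polynomial $r$ is found by division, and only the finitely many $k$ with $r[k]\neq0$ need to be checked.
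\end{proof}

\begin{cor}\label{cor:principle}
Suppose that $p$ has a term of degree less than $m$ and a term of degree greater than $m$, and that the integers $j-m$ for $j\in\supp p$ have greatest common divisor $1$. If $q_1$ and $q_2$ have degree at least $m$ and are equal ring-theoretically, then $q_1\sim q_2$.
\end{cor}
\begin{proof}
Every integer is a sum of numbers $j-m$ with $j\in\supp p$ in infinitely many ways. Taking the positive summands first, we obtain infinitely many paths between any two vertices $\geq m$. So all the $u_k(q_i)$ are infinite.
\end{proof}

The case $m=1$ of the corollary is the theorem of Fiore and Leinster~\cite[Theorem~5.1]{FL}.

\section{The Main Theorem}
\label{sec:main}

We state the result first as a simulation and then as a statement about algorithms.

\begin{thm}\label{thm:simulation}
Let $f\in\nat[x]$ have at least two non-zero terms, and let $\Gamma$ be a finitely presented monoid. There are a polynomial $p\in\nat[x]$ and a computable map $u\mapsto q_u$, from words to $\nat[x]$, such that all the $q_u$ are equal ring-theoretically for the equation $f=p$, while
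\[
q_u=q_{u'}\text{ in }\nat[x]/(f=p)\quad\Longleftrightarrow\quad u=u'\text{ in }\Gamma.
\]
If $f(0)\neq0$, then $p$ can be chosen so that $p-f$ is primitive and has no repeated complex roots.
\end{thm}
\begin{proof}
Take the switching system of Proposition~\ref{propn:switch}. By Proposition~\ref{propn:circuit}(2), we can compute a state $R_u$ with $W(R_u)=W_u$. Define $p$ and $q_u=q(R_u)$ by (\ref{eq:q}). By Propositions~\ref{propn:switch} and~\ref{propn:circuit}, $u=u'$ in $\Gamma$ if and only if $R_u$ and $R_{u'}$ are joined by a path of states. Now apply Proposition~\ref{propn:onevar}.

The polynomial $p-f$ is primitive, since $\theta(T_1)$ has coefficient $1$ in it. It has the form $G+\ell H$, where $G$ and $H$ do not depend on $\ell$ and $H=x^a(1+x^b)$ with $a,b>0$. Suppose that $f(0)\neq0$, so that $G(0)\neq0$. A repeated root $z$ of $G+\ell H$ is then non-zero. If $H(z)\neq0$, then $-\ell$ is a critical value of the non-constant rational function $G/H$. If $H(z)=0$, then $H'(z)\neq0$ and $\ell=-G'(z)/H'(z)$. Each case allows only finitely many $\ell$, and we were free to take any sufficiently large $\ell$.
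\end{proof}

\begin{thm}\label{thm:main}
For every $f\in\nat[x]$ with at least two non-zero terms, there exists $p\in\nat[x]$ such that the word problem of
\[
\nat[x]/(f(x)=p(x))
\]
is undecidable, and indeed complete among recursively enumerable problems. This holds even when the problem is restricted to pairs that are equal ring-theoretically.
\end{thm}
\begin{proof}
The problem is recursively enumerable, since one can search for a sequence of moves. Apply Theorem~\ref{thm:simulation} to a monoid whose word problem encodes the halting problem~\cite{Post}.
\end{proof}

For $f=1+x$, the last clause of Theorem~\ref{thm:simulation} lets us take an equation for which validity at the complex solutions is the same as validity in all rings~\cite[Proposition~1.2]{FL}. So the whole difficulty lies in the removal of subtraction. The next corollary shows some ways in which it appears.

\begin{cor}
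Let $f$ and $p$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item No computable function of $q_1$ and $q_2$ bounds the number of moves needed to prove $q_1\sim q_2$. Nor does any bound the degrees of the polynomials that must be used along the way.
\item Some implication $f(x)=p(x)\Rightarrow q_1(x)=q_2(x)$ holds in all rings and in all finite rigs, but not in all rigs.
\item For $q\in\nat[x]$, write $y^q=\prod_iy_i^{q[i]}\in\rat[y_0,y_1,\dots]$. Membership is undecidable in the ideal generated by the single binomial $y^f-y^p$ and its images under iterates of the shift $y_i\mapsto y_{i+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Only finitely many moves apply to any polynomial, so a bound on the number of moves would give an algorithm. A bound $d$ on the degrees would reduce the question to the word problem of a finitely presented commutative monoid on the generators $1,x,\dots,x^d$, which is uniformly decidable~\cite{MM}.

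If part~2 were false, we could decide the restricted problem of Theorem~\ref{thm:main} by searching simultaneously for a sequence of moves and for a finite counterexample.

For part~3, the quotient by the ideal is the monoid algebra of the additive monoid of $\nat[x]/(f=p)$. So $y^{q_1}-y^{q_2}$ lies in the ideal if and only if $q_1\sim q_2$.
\end{proof}

Part~3 may be compared with the theorem of Pogudin, Scanlon and Wibmer~\cite{PSW} that membership in radical difference ideals, given by finite systems, is undecidable.

Theorem~\ref{thm:main} is optimal in the number of generators and in the number of relations. It is also optimal in the number of summands on the left: every equation $x^m=p(x)$ has a decidable word problem, whereas for any $m\neq n$ some equation $x^m+x^n=p(x)$ does not.

Two questions remain unanswered here. The non-zero left-hand sides covered by neither Theorem~\ref{thm:monomial} nor Theorem~\ref{thm:main} are the $ax^m$ with $a\geq2$, and we do not know whether these always give decidable word problems. Also, our implications range over all rig categories, as in~\cite{FL}. We do not know whether the problem stays undecidable if only distributive categories are admitted.

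\end{document}
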